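# Average-Case Hardness of Parity Problems: Near-Linear Exponents and Uniformly Random k-XOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give worst-case to average-case reductions for computing the parity of the number of solutions of $K$-OV, $K$-XOR and $K$-SUM on lists of length $N$. Dalirrooyfard, Lincoln, Saha and Vassilevska Williams (SODA 2025) obtained conditional lower bounds between $N^{\Omega(K^{1/3})}$ and $N^{\Omega(\sqrt K)}$ on specially built distributions. We prove the following.

- If worst-case $k$-XOR needs $n^{\Omega(k)}$ time, then all three problems need $N^{\Omega(K/\log K)}$ time on easily sampled distributions.
- If worst-case $k$-SUM needs $n^{\Omega(k)}$ time, then all three need $N^{\Omega(K^{2/3}/\log K)}$ time on the same distributions.
- For parity-$K$-XOR, the first bound holds on the *uniform* distribution. This self-reduction is asymptotically tight. In dimension $\alpha\log N$ with $\alpha\le K/\log(eK)$, the worst-case and average-case exponents differ by $o(\alpha)$, unconditionally.

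## 1 Introduction

Fine-grained worst-case to average-case reductions are now known for evaluating certain polynomials [BRSV17], for counting cliques [GR18, BBB19, Gol20], and for factored problems [DLV20]. The basic problems $k$-OV, $k$-XOR and $k$-SUM have been harder to treat.

Each of these problems receives $k$ lists, and a solution takes one element from every list. In $k$-OV the elements are Boolean vectors whose coordinatewise product must be zero. In $k$-XOR they are vectors over $\mathbb F_2$, in $k$-SUM they are integers, and in both cases they must sum to zero. We write $\oplus k$-$P$ for the task of computing the parity of the number of solutions of $k$-$P$.

Dalirrooyfard, Lincoln, Saha and Vassilevska Williams [DLSV25] proved average-case lower bounds for all three parity problems. Their work leaves two gaps. Their exponents are at most of order $\sqrt K$, while the best algorithms have exponents of order $K$. Their hard distributions are also far from uniform. They ask for tight self-reductions, and suggest looking for low-degree polynomials that use the structure of XOR and SUM. We follow this suggestion and make progress on both gaps.

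**Theorem 1.1 (Informal).** *If $k$-XOR, or $k$-OV in dimension $O(k\log n)$, needs $n^{\Omega(k)}$ time in the worst case, then $\oplus K$-OV, $\oplus K$-XOR and $\oplus K$-SUM need $N^{\Omega(K/\log K)}$ time on average over explicit distributions. The same assumption on $k$-SUM gives $N^{\Omega(K^{2/3}/\log K)}$.*

**Theorem 1.2 (Informal).** *In dimension up to about $(K/\log K)\log N$, the problem $\oplus K$-XOR is essentially as hard on uniformly random vectors as in the worst case.*

We know of no earlier worst-case to average-case self-reduction for $\oplus K$-XOR on the uniform distribution. We do not reach $N^{\Omega(K)}$ from these hypotheses, and we prove nothing about uniformly random $K$-SUM. Section 7 discusses both questions.

### 1.1 Our Results

An algorithm solves $\oplus K$-$P$ *on average* if, for all large input sizes, it errs with probability at most $2^{-K-2}$ over the input and its own coins. The threshold in [DLSV25] is $2^{-K-3}$.

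| Average-case problem | from $k$-OV | from $k$-XOR | from $k$-SUM | from $k$-Clique |
|---|---|---|---|---|
| $\oplus K$-OV [DLSV25] | $K^{1/2}$ | $K^{1/3}$ | $K^{1/3}$ | $K^{1/2}$ |
| $\oplus K$-XOR [DLSV25] | $K^{1/3}$ | $K^{1/2}$ | $K^{1/3}$ | $K^{1/2}$ |
| $\oplus K$-SUM [DLSV25] | $(K/\log K)^{1/2}$ | $(K/\log K)^{1/2}$ | $K^{1/2}$ | $K^{1/2}$ |
| **All three (Theorem 1.3)** | $K/\log K$ | $K/\log K$ | $K^{2/3}/\log K$ | $K^{1/2}$ |
| **Uniform $\oplus K$-XOR (Theorem 1.5)** | $K/\log K$ | $K/\log K$ | $K^{2/3}/\log^2K$ | $K^{1/2}/\log K$ |

*Table 1. Exponents of $N$ in the lower bounds, up to constant factors. In [DLSV25] the first column is stated under the randomized ETH, and is derived through $k$-OV in dimension $O(k\log n)$.*

Our reductions are unconditional, so they transfer whatever hardness the worst-case problems have.

**Theorem 1.3.** *There is an absolute constant $\kappa>0$ with the following property. Let $K\ge4$ and $P\in\{\mathrm{OV},\mathrm{XOR},\mathrm{SUM}\}$. There is a distribution $D_P(K,N)$, samplable in time $\tilde O(N)$, on $K$ lists of at most $N$ elements with at most $K\log N$ bits each. If $\oplus K$-$P$ can be solved on average over $D_P(K,N)$ in time $O(N^\gamma)$, where $\gamma\ge1$, then the following problems can be solved in the worst case in time $O(n^{3\gamma+1})$:*

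1. *$k$-OV in dimension $Ck\log n$, for every integer $C\ge1$ and $k\le\kappa K/(C\log K)$;*
2. *$k$-XOR, for $k\le\kappa K/\log K$;*
3. *$k$-SUM, for $k\le\kappa K^{2/3}/\log K$;*
4. *$k$-Clique, for $k\le\sqrt K$.*

For XOR and SUM, Proposition 5.3 gives lower bounds of the same order when all input bits are independent and equally biased.

Let $H$ be the binary entropy function. Call $(K,\alpha)$ *admissible* if $K\ge4$ and $1\le\alpha<1/H(1/K)$. For example, $\alpha=K/\log(eK)$ is admissible. In dimension $d$, the distribution $\mathcal U(K,\alpha)$ consists of $K$ lists of $N=\lceil2^{d/\alpha}\rceil$ independent uniform vectors of $\mathbb F_2^d$.

**Theorem 1.4.** *For every admissible $(K,\alpha)$ there is a constant $A$ with the following property. Suppose $\oplus K$-XOR can be solved on average over $\mathcal U(K,\alpha)$ in time $O(N^\gamma)$. Then for every fixed $k$, worst-case $\oplus k$-XOR on lists of $n$ vectors of $\mathbb F_2^d$ can be solved in time*
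$$\tilde O\big(n^{A}\,2^{\max(\gamma,3)\,d/\alpha}\big).$$

The reduction keeps the dimension unchanged, and $A$ does not depend on $k$. These two features give the first two parts of the next theorem.

**Theorem 1.5.** *Let $(K,\alpha)$ be admissible, and suppose $\oplus K$-XOR can be solved on average over $\mathcal U(K,\alpha)$ in time $O(N^\gamma)$.*

*(a) If $k$-XOR has no $O(n^{\sigma k})$-time algorithm for all large $k$, and $\sigma\alpha>3$, then $\gamma\ge\sigma\alpha$.*

*(b) For every $\varepsilon>0$ there is $\alpha_0$, depending only on $\varepsilon$, such that if $\alpha\ge\alpha_0$, then $\oplus K$-XOR with the same $N$ and $d$ can be solved in the worst case in time $O(N^{\gamma+\varepsilon\alpha})$.*

*(c) If $\alpha=K/\log(eK)$, then under each hypothesis of Definition 2.1, $\gamma$ is at least a constant times the corresponding entry in the last row of Table 1.*

The Walsh–Hadamard transform solves every instance in time $\tilde O(N^\alpha)$. So part (a) is optimal for these dimensions up to the factor $\sigma$. If $k$-XOR needs $n^{k/2-o(1)}$ time for even $k$, then for large $K$ it gives the explicit bound $N^{K/(2\log(eK))-o(1)}$.

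### 1.2 Technical Overview

**Reading few bits of each element.** A candidate solution of $k$-XOR is a $k\times m$ bit matrix $(x_i[j])$ with $m=\Theta(k\log n)$. The factored approach reads all of it, in pieces of $\log n$ bits, and therefore uses $k^2$ lists. We move the target to the all-ones vector $\mathbf 1$ and use the identity
$$[x_1+\dots+x_k=\mathbf 1]=\prod_{j=1}^m\sum_{i=1}^kx_i[j]=\sum_{S_1\sqcup\dots\sqcup S_k=[m]}\ \prod_{i=1}^k\prod_{j\in S_i}x_i[j]\tag{1}$$
over $\mathbb F_2$. Each term reads only $m$ entries and is named by $m\log k$ bits. We spread these bits over $O(k\log k)$ tables of size $n^{O(1)}$. The number of consistent choices is multilinear in the tables, so it can be computed from random tables.

**Handling carries.** For $k$-SUM, the exact sum of a column has degree about $k$. After hashing, however, the column sums of a solution usually lie in a window of width $O(\sqrt{k\log k})$. It then suffices to know them modulo a power of two of that size, which has correspondingly low degree.

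**From worst-case inputs to uniform inputs.** Summing (1) over $K$ lists in $\mathbb F_2^d$ expresses the answer through the *moments* $\sum_{x\in L_i}\prod_{j\in S}x[j]$. If $N$ is slightly larger than $\binom d{d/K}$, we can sample two uniform lists whose moments up to order $d/K$ differ by any prescribed amounts. We make the differences zero below order $d/K$ and place the worst-case data at order $d/K$. The higher moments are uncontrolled. They do not matter, because a partition with a part larger than $d/K$ also has a smaller part, whose factor is zero.

### 1.3 Comparison to Prior Work

The closest work is [DLSV25], which builds on [DLV20]. Brakerski, Stephens-Davidowitz and Vaikuntanathan [BSV21] derive hardness of uniformly random $k$-SUM from worst-case lattice problems, and ask for a self-reduction. The reductions of [DKK21, ASS+24] start from average-case assumptions. Lin [Lin26] proves unconditional $n^{\Omega(k)}$ bounds for planted $k$-XOR and $k$-SUM against constant-depth circuits.

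Some hypotheses used in [DLSV25] have since been refuted. The ETH fell to the subexponential SAT algorithms of OpenAI and Anthropic; see [MIT26, KKN26]. The exponent $\lceil k/2\rceil$ has been beaten for 3SUM and 3XOR [AV26], and for $k$-SUM with any odd $k$ [CIMY26]. We therefore avoid the ETH, and Table 1 assumes only that the worst-case exponents grow linearly in $k$. To our knowledge this remains open.

Several ingredients are borrowed.

- The observation that each term of (1) has a small part underlies the slice rank method [CLP17, EG17, Tao16].
- Masking a multilinear form with $2^K$ queries is standard; see [Gol20].
- Lemma 6.1 is a statement about Reed–Muller codes under random erasures, as studied in [ASW15]. Double transitivity is used for such questions in [KKM+16].
- Digits and carries for $k$-SUM appear in [ALW14]. Lowering the degree on a window of weights appears in [AW15].
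- Grouping small sets into balanced parts is used for Set Cover in [BK24].
- The equality gadgets of Section 5.2 are the usual ones [JV16, DLSV25].

## 2 Preliminaries

Logarithms are binary. The numbers $k,K,C,\alpha$ are constants, and $\tilde O$ hides factors polynomial in the dimension, in the arity of a table system (defined below), and in the logarithms of the list lengths. Algorithms are randomized and run on a word RAM. A worst-case algorithm errs with probability at most $1/3$, and we reduce this error by majority vote without further comment.

### 2.1 Problems and Hypotheses

Lists may contain repetitions, and solutions are tuples of positions. In $k$-XOR and $k$-SUM, the lists have at most $n$ elements. These have $O(\log n)$ bits unless a dimension is specified.

**Definition 2.1.** The *weak $k$-$Q$ hypothesis*, for $Q\in\{\mathrm{OV},\mathrm{XOR},\mathrm{SUM},\mathrm{Clique}\}$, says that for some $\sigma>0$ and all large $k$, the problem $k$-$Q$ has no $O(n^{\sigma k})$-time algorithm. For OV we require this in dimension $Ck\log n$, with $C$ independent of $k$.

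We pass from decision to parity by a standard fact.

**Lemma 2.2.** *Let $Z$ be a nonempty subset of a product $X_1\times\dots\times X_h$ of finite sets. Keep each element of each $X_i$ independently with probability $1/2$. Then an odd number of tuples of $Z$ survive with probability at least $2^{-h}$.*

*Proof.* The parity is a nonzero multilinear polynomial of degree $h$ over $\mathbb F_2$ in the coins. Such a polynomial is nonzero on at least a $2^{-h}$ fraction of its inputs. ∎

### 2.2 Table Systems

An *$(h,w)$-system* has Boolean variables and at most $h$ constraints. Each constraint involves at most $w$ variables and is given by a table of allowed assignments. We call $w$ the *arity*. Every variable occurs in some constraint.

The *parity* of the system is the parity of its number of satisfying assignments. A satisfying assignment is determined by the table entries it uses. So by Lemma 2.2, satisfiability reduces to $O(2^h)$ parity computations.

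## 3 Framework

Fix a problem with $K$ lists, a finite set $\Omega$ of possible elements, and the set $Z\subseteq\Omega^K$ of solutions. For functions $f_i:\Omega\to\mathbb F_2$, put
$$T(f_1,\dots,f_K)=\sum_{x\in Z}\prod_{i=1}^Kf_i(x_i).$$
Let $\delta_v$ be the indicator function of $v$, and identify a list with the sum of $\delta_v$ over its entries. Then $T$ evaluated on $K$ lists is the parity of the number of solutions. We allow a blank entry $\bot$, which stands for an omitted element and has $\delta_\bot=0$.

**Definition 3.1.** A *paired distribution* is sampled in two stages. First draw pairs $(u^0_{i,a},u^1_{i,a})$, for $i\in[K]$ and $a\in[N]$, from any joint distribution. Then use independent fair coins to choose one member of each pair as entry $a$ of list $i$.

Lists of independent, identically distributed elements form a paired distribution: draw both members of each pair independently. So do uniformly random subsets of fixed sets: use the pairs $(\bot,v)$.

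**Lemma 3.2.** *Draw the pairs of a paired distribution. Let $z_1,\dots,z_K\in\mathbb F_2^N$ be chosen as arbitrary functions of the pairs, and put*
$$f_i=\sum_{a=1}^Nz_{i,a}\big(\delta_{u^0_{i,a}}+\delta_{u^1_{i,a}}\big).$$
*Then $2^K$ calls to an average-case algorithm compute $T(f_1,\dots,f_K)$ with probability at least $3/4$, taken over the pairs and all coins.*

*Proof.* Pick independent uniform $\beta_1,\dots,\beta_K\in\mathbb F_2^N$. Let $L_i^0$ be the list chosen by the coins $\beta_i$, and let $L_i^1$ be the list chosen by $\beta_i+z_i$. As functions, $L_i^0+L_i^1=f_i$. Multilinearity gives
$$T(f_1,\dots,f_K)=\sum_{e\in\{0,1\}^K}T(L_1^{e_1},\dots,L_K^{e_K}).$$
For fixed $e$ and fixed pairs, the vectors $\beta_i+e_iz_i$ are independent and uniform. So each instance on the right has exactly the required distribution. A union bound over the $2^K$ calls finishes the proof. ∎

## 4 Reductions to Table Systems

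### 4.1 Low-Degree Column Tests

Fix integers $k\ge2$, $C\ge1$ and $1\le D\le k$. Fix also a set $W$ of at most $2^D$ *states* and a start state $c_0\in W$. Put $\nu=\lceil\log n\rceil$ and $m=Ck\nu$.

Suppose we are given $k$ lists of at most $n$ vectors in $\{0,1\}^m$. For each $j\in[m]$ we are also given a set $\Gamma_j$ of triples $(c,E,c')$, where $c,c'\in W$, $E\subseteq[k]$ and $|E|\le D$. A *witness* consists of an entry $x_i$ of each list, sets $E_1,\dots,E_m$, and states $c_1,\dots,c_m$, such that for every $j$,
$$(c_{j-1},E_j,c_j)\in\Gamma_j\qquad\text{and}\qquad x_i[j]=1\ \text{ for all }i\in E_j.$$

**Lemma 4.1.** *Let $\Lambda=\lceil\log(ek)\rceil$ and $g=CkD\Lambda$. In time $\tilde O(n^3)$ one can construct $(\log n)^{O(1)}$ many $(3g,\,3\nu+O(1))$-systems whose numbers of satisfying assignments add up to the number of witnesses.*

*Proof.* Split $[m]$ into intervals $B_1,\dots,B_g$ of length at most $\ell=\lceil m/g\rceil$. Put
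$$w_0=\ell D\Lambda+k=\nu+O(1).$$
Describe the sets $E_j$ by the *pieces* $S_{it}=\{j\in B_t:i\in E_j\}$. We build one system for each choice of the sizes $r_{it}=|S_{it}|$ satisfying $\sum_ir_{it}\le D\ell$ for all $t$. There are at most $(\ell+1)^{kg}$ choices, and every witness belongs to exactly one.

*Variables.* Use $\nu$ bits for the position of each $x_i$ in its list, and $D$ bits for each state. Encode $S_{it}$ by its rank among the $r_{it}$-subsets of $B_t$, using $b_{it}=\lceil\log\binom{|B_t|}{r_{it}}\rceil$ bits. For each $t$,
$$\prod_i\binom{|B_t|}{r_{it}}\le\sum_{r\le D\ell}\binom{k\ell}{r}\le(ek)^{D\ell},$$
and hence $\sum_ib_{it}\le w_0$. All constraints below reject invalid encodings.

*Interval constraints.* For each $t$, one constraint reads $S_{1t},\dots,S_{kt}$ and the states $c_{j-1},c_j$ for $j\in B_t$. It checks that $(c_{j-1},E_j,c_j)\in\Gamma_j$ for all $j\in B_t$. It reads at most $w_0+(\ell+1)D\le2w_0$ bits.

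*List constraints.* For each $i$, scan $S_{i1},\dots,S_{ig}$ and collect them into groups, closing a group as soon as it has at least $w_0$ bits. Every group has at most $2w_0$ bits. All pieces together have at most $gw_0$ bits, and each list has at most one unclosed group. So there are at most $g+k$ groups in total. For each group, one constraint reads the group and the position of $x_i$. It checks that $x_i$ equals $1$ on every piece in the group.

There are at most $2g+k\le3g$ constraints, each on at most $2w_0+\nu$ bits. Their satisfying assignments are exactly the encodings of the witnesses with the chosen sizes. Each table has $O(n^3)$ entries, and each entry takes polylogarithmic time. ∎

### 4.2 Reductions from OV, XOR, SUM and Clique

**Theorem 4.2.** *Let $h=\lfloor K/2\rfloor$ and $\gamma\ge1$. If the parity of every $(h,w)$-system can be computed in time $\tilde O(2^{\gamma w})$, then the four problems in Theorem 1.3 can be solved in time $O(n^{3\gamma+1})$.*

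*Proof.* In each case we bound the number of constraints. For small enough $\kappa$, this bound is at most $h$ in the stated range of $k$.

**Clique.** Use $\nu$ bits for each of the $k$ vertices and one adjacency constraint for each pair. This is a $(\binom k2,2\nu)$-system.

**OV.** Pad the vectors with zeros to dimension $Ck\nu$, and then complement them. Take $D=1$ and a single state, and let each $\Gamma_j$ allow exactly the singletons $E$. A witness exists if and only if the original instance has a solution. Apply Lemma 4.1 and test each system for satisfiability. There are $O(Ck\log k)$ constraints.

**XOR.** Apply a uniformly random linear map into $\mathbb F_2^m$, where $m=2k\nu$. This creates a new solution with probability at most $n^k2^{-m}\le n^{-k}$. Add $\mathbf 1$ to every vector of the last list, and use the same $\Gamma_j$ as for OV. A tuple then extends to $\prod_j\sum_ix_i[j]$ witnesses, which is odd exactly for solutions. Lemmas 2.2 and 4.1 now decide the instance, with $O(k\log k)$ constraints.

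**SUM.** By adding lists $\{0\}$, we may assume that $k$ exceeds a large absolute constant. This affects only $\kappa$. Let $q$ be the least power of two that is at least $\sqrt{k\log k}+3$, and put
$$m=2k\nu,\qquad D=4q\le k,\qquad c_0=\lfloor k/2\rfloor,\qquad W=\{c_0-q,\dots,c_0+q-1\}.$$

Choose the following uniformly at random:

- a prime $p$ with $2^m<p<2^{m+1}$;
- a multiplier $\theta\in\mathbb Z_p$;
- shifts $\beta_1,\dots,\beta_k\in\mathbb Z_p$ with sum zero;
- an integer $t\in\{0,\dots,k-1\}$.

Replace each number $v$ in list $i$ by $y=(\theta v+\beta_i)\bmod p$. Let $x\in\{0,1\}^m$ consist of the $m$ lowest bits of $y$, least significant first. Let $\tau_1,\dots,\tau_m$ be the $m$ lowest bits of $tp+c_0$, in the same order.

For a tuple, write $s_j=\sum_ix_i[j]$ for its integer column sums. The tuple *passes* if there are $c_1,\dots,c_m\in W$ with
$$s_j+c_{j-1}\equiv\tau_j+2c_j\pmod{4q}\qquad\text{for all }j.\tag{2}$$
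The numbers $2c$ with $c\in W$ cover each even residue modulo $4q$ exactly once. So, given $c_{j-1}$, there is one valid $c_j$ if $s_j+c_{j-1}-\tau_j$ is even, and none otherwise. In particular the state sequence is unique when it exists. It also follows that a uniformly random bit matrix passes with probability exactly $2^{-m}$.

*The test has low degree.* By Lucas's theorem, the bit of weight $2^a$ in $s_j$ is $\binom{s_j}{2^a}\bmod2$. This is the elementary symmetric polynomial of degree $2^a$ in column $j$. For fixed $c_{j-1}=c$ and $c_j=c'$, condition (2) prescribes the bits of $s_j$ of weight below $4q$. Its indicator is therefore a multilinear polynomial over $\mathbb F_2$ of degree at most $1+2+\dots+2q<D$.

Put $(c,E,c')$ in $\Gamma_j$ when the monomial indexed by $E$ occurs in this polynomial. Then a tuple extends to an odd number of witnesses if and only if it passes.

*Non-solutions rarely pass.* Fix a tuple with nonzero sum. The sum has $O(\log n)$ bits, so it has $O(1)$ prime factors above $2^m$. Hence $p$ divides it with probability $O(m2^{-m})$. If $p$ does not divide it, then $(y_1,\dots,y_k)$ is uniform on $\mathbb Z_p^k$. Every bit matrix then has probability at most $(2/p)^k\le2^k2^{-mk}$, so the tuple passes with probability at most $2^{k-m}$. By a union bound, some non-solution passes with probability only $\tilde O(n^{-k})$.

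*A solution passes often enough.* Fix a solution. Then $\sum_iy_i=t'p$ for some $0\le t'<k$, and $t=t'$ with probability $1/k$, independently of the $y_i$. Suppose $t=t'$. Binary addition of the $y_i$ with initial carry $c_0$ gives
$$s_j+c_{j-1}=\tau_j+2c_j,\qquad c_j=\lfloor(s_j+c_{j-1})/2\rfloor.$$
If every $s_j$ lies in $W$, then by induction so does every $c_j$, and the tuple passes.

To have $s_j\in W$, it suffices that the first $k-1$ bits of column $j$ sum to within $q-3$ of $(k-1)/2$. For uniform bits, Hoeffding's inequality bounds the failure probability by $2/k^2\le1/(16k)$. The numbers $y_1,\dots,y_{k-1}$ are independent and uniform in $\mathbb Z_p$. So every value of the first $k-1$ rows has at least $2^{-k}$ times its probability under uniform bits. Using $1-\eta\ge4^{-\eta}$ for $0\le\eta\le1/2$, the solution passes with probability at least
$$k^{-1}2^{-k}\big(1-\tfrac1{16k}\big)^m\ge k^{-1}2^{-k}2^{-\nu/4}=\Omega(n^{-1/4}).$$

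*The algorithm.* In one trial, make the random choices above, subsample the lists as in Lemma 2.2, and compute the parity of the number of witnesses by Lemma 4.1. The result is odd with probability $\Omega(n^{-1/4})$ if there is a solution, and with probability $\tilde O(n^{-k})$ otherwise. So $\lceil\sqrt n\rceil$ trials decide the instance, in time $\tilde O(n^{3\gamma+1/2})$. The number of constraints is $O(kD\log k)=O((k\log k)^{3/2})$. ∎

## 5 From Worst-Case Systems to Average-Case Problems

Let $h=\lfloor K/2\rfloor$. We prove Theorem 1.3 in three steps:

1. give all $(h,w)$-systems a common shape;
2. encode that shape in $K$-$P$;
3. randomize the lists with Lemma 3.2.

### 5.1 Step 1: From Systems to Grids

A *grid* with parameter $b$ has $h$ row lists and $h$ column lists. Each list is a set of words in $(\{0,1\}^b)^h$. A solution is an $h\times h$ matrix with entries in $\{0,1\}^b$ in which every row and every column belongs to its list.

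**Lemma 5.1.** *For every $b\ge w/h+2^h$, an $(h,w)$-system can be converted in time $\tilde O(2^{hb})$ into a grid with the same number of solutions.*

*Proof.* Add trivial constraints so that there are exactly $h$. The *type* of a variable is the set of constraints containing it. Distribute the variables of each type as evenly as possible among the $h$ columns.

Cell $(i,j)$ holds a copy of each variable that occurs in constraint $i$ and is assigned to column $j$. There are fewer than $2^h$ types, so the cell holds at most $w/h+2^h\le b$ variables. Row list $i$ requires the copies in row $i$ to satisfy constraint $i$. Column list $j$ requires all copies of each of its variables to agree, and all unused bits to be zero. Grid solutions are then in bijection with satisfying assignments. ∎

### 5.2 Step 2: From Grids to OV, XOR and SUM

**Lemma 5.2.** *Let $N=2^{hb}$ and $P\in\{\mathrm{OV},\mathrm{XOR},\mathrm{SUM}\}$. There are explicit sets $U_1,\dots,U_K$, each with at most $N$ elements of at most $K\log N$ bits, with the following property. Every grid with parameter $b$ can be converted in time $\tilde O(N)$ into a $K$-$P$ instance with lists $L_i\subseteq U_i$ and the same number of solutions.*

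*Proof.* A choice of one word from each row list forms a matrix $X$. A choice of one word from each column list forms a matrix $Y$. We need to test whether $X=Y$ on all $h^2b$ bit positions.

- For XOR, encode a word by writing it in its own row or column, with zeros elsewhere. The chosen vectors sum to $X+Y$.
- For SUM, read the same strings as binary integers and negate those of the column words. Distinct rows have disjoint supports, and so do distinct columns. The chosen numbers therefore sum to $X-Y$.
- For OV, use two coordinates per position. A row word writes $(x,1-x)$ for each of its bits $x$, and a column word writes $(1-y,y)$ for each of its bits $y$. All other coordinates are $1$. The product at a position is $(x(1-y),(1-x)y)$, which vanishes exactly when $x=y$.

Let $U_1,\dots,U_{2h}$ consist of the encodings of all words for the respective rows and columns. If $K$ is odd, let $L_K=U_K$ contain a single neutral element: zero for XOR and SUM, and $\mathbf 1$ for OV. ∎

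### 5.3 Step 3: Random Lists

*Proof of Theorem 1.3.* For $N=2^{hb}$, let $D_P(K,N)$ choose independent uniformly random subsets of $U_1,\dots,U_K$. This is a paired distribution, with pairs $(\bot,v)$ for $v\in U_i$, padded if necessary with pairs $(\bot,\bot)$.

Given an $(h,w)$-system, apply Lemmas 5.1 and 5.2 with $b=\lceil w/h\rceil+2^h$, so that $N=O(2^w)$. In Lemma 3.2, let $z_i$ be the indicator vector of $L_i$. Then $f_i=L_i$, and we obtain the parity of the system in time $\tilde O(2^{\gamma w})$. Theorem 4.2 completes the proof. ∎

### 5.4 Independent Bits

**Proposition 5.3.** *Let $P\in\{\mathrm{XOR},\mathrm{SUM}\}$ and $q=\lfloor\log K\rfloor$. For $b$ a multiple of $q$, put $N=2^{9hb}$ and $d=Kh^2b/q+K$. Draw $K$ lists of $N$ independent elements, each with $d$ independent bits equal to $1$ with probability $K^{-2}$. For SUM, also give each element a uniform sign. An $O(N^\gamma)$-time average-case algorithm for $\oplus K$-$P$ on this distribution, with $\gamma\ge1$, implies the conclusions of Theorem 1.3 with $9\gamma$ in place of $\gamma$.*

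*Proof.* Put $N_0=2^{hb}$ and $u=hb/q$. Cut every cell into groups of $q$ bits. In Lemma 5.2, let a word write each of its groups as a unit vector of length $K$, using distinct unit vectors for distinct values. This preserves the solutions, and every encoded word has $u$ ones.

Add $K$ most significant coordinates. Let $\star_i$ be the unit vector on the $i$th of them, taken with a positive sign for SUM. Adding $\star_i$ to list $i$, for any set of indices $i$, creates no solution. For XOR, its coordinate cannot cancel. For SUM, it exceeds the total magnitude of the chosen column words.

We have $d\le K^2u$, $K<2^{q+1}$ and $q\ge2$. So every element with at most $u$ ones has probability at least
$$\tfrac12K^{-2u}(1-K^{-2})^d\ge\tfrac12\,2^{-(2q+4)u}\ge\tfrac12N_0^{-4}.$$
Draw $N=N_0^9$ independent pairs for each list. Except with probability $KN_0e^{-N_0/4}$, every pair $(v,\star_i)$ with $v\in L_i$ occurs among the pairs for list $i$, for every $i$.

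Let $z_i$ select one occurrence of each such pair. Then $f_i$ is $L_i$ plus a multiple of $\delta_{\star_i}$. Lemma 3.2 gives the parity of the grid in time $\tilde O(N_0^{9\gamma})$. Apply Lemma 5.1 and Theorem 4.2. ∎

## 6 From Worst-Case XOR to Uniform XOR

Fix an admissible $(K,\alpha)$ and an $O(N^\gamma)$-time average-case algorithm for $\mathcal U(K,\alpha)$. Put $\bar\gamma=\max(\gamma,3)$. Choose $0<\delta\le1/(2K)$ with $\alpha H(1/K+\delta)<1$. For large $d$,
$$8d\sum_{r\le(1/K+\delta)d}\binom dr\le8d\,2^{H(1/K+\delta)d}\le N.\tag{3}$$
Instances of bounded dimension can be solved directly, so we assume $d$ is large.

Adding $\mathbf 1$ to every vector of the last list preserves the uniform distribution. We may therefore count tuples with sum $\mathbf 1$, in both the worst case and the average case. For $f:\mathbb F_2^d\to\mathbb F_2$ and $S\subseteq[d]$, define the moment
$$f[S]=\sum_vf(v)\prod_{j\in S}v[j].$$
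For any number $k$ of lists, identity (1) gives
$$T(f_1,\dots,f_k)=\sum_{S_1\sqcup\dots\sqcup S_k=[d]}\ \prod_{i=1}^kf_i[S_i].\tag{4}$$

### 6.1 Prescribing Moments

For $1\le r\le d$, let $R=\sum_{j=1}^r\binom dj$. Let $\phi(v)\in\mathbb F_2^R$ list the values at $v$ of all multilinear monomials of degrees $1,\dots,r$.

**Lemma 6.1.** *Take at least $8dR$ independent uniform pairs $(u^0,u^1)$ of vectors of $\mathbb F_2^d$. With probability at least $1-2^{-d}$, the vectors $\phi(u^0)+\phi(u^1)$ span $\mathbb F_2^R$.*

*Proof.* Let $V$ be the span obtained from a batch of $4R$ pairs. Among any $4R+1$ vectors of $\mathbb F_2^R$, at most $R$ lie outside the span of the others. By symmetry, the vector of a fresh random pair lies outside $V$ with probability less than $1/4$.

By duality, $\phi(v)+\phi(v')\in V$ holds exactly when the following is true: every polynomial of degree at most $r$ that takes equal values on the two members of each pair in the batch also takes equal values at $v$ and $v'$.

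Invertible affine maps preserve degree and the distribution of the batch. They also act transitively on ordered pairs of distinct points. Hence the probability $\pi$ that $\phi(v)+\phi(v')\notin V$ is the same for all $v\ne v'$. The first paragraph gives $\pi(1-2^{-d})<1/4$, so $\pi<1/2$.

Now use $2d$ independent batches. Since $\phi(0)=0$, a fixed $\phi(v)$ lies outside their joint span with probability at most $4^{-d}$. So with probability at least $1-2^{-d}$, that span contains every $\phi(v)$. These vectors span $\mathbb F_2^R$, because a nonzero multilinear polynomial does not vanish everywhere. ∎

### 6.2 From Partitions to Uniform XOR

A *partition instance* consists of families $F_1,\dots,F_t$, where $F_i$ is a family of $r_i$-subsets of $[d]$ and $\sum_ir_i=d$. Its *parity* is the parity of the number of partitions $(S_1,\dots,S_t)$ of $[d]$ with $S_i\in F_i$ for all $i$.

**Lemma 6.2.** *If $t=K$ and $1\le r_i\le(1/K+\delta)d$ for all $i$, then the parity of a partition instance can be computed in time $\tilde O(N^{\bar\gamma})$.*

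*Proof.* Draw $N$ independent uniform pairs for each list. For each $i$, look for $z_i$ such that the function $f_i$ of Lemma 3.2 satisfies
$$f_i[S]=0\quad\text{if }1\le|S|<r_i,\qquad f_i[S]=[S\in F_i]\quad\text{if }|S|=r_i.$$
These equations are linear in $z_i$, and the columns of the system are the vectors of Lemma 6.1. By that lemma and (3), all $K$ systems are solvable except with probability $K2^{-d}$. Gaussian elimination takes time $O(N^3)$. If a system is unsolvable, set $z_i=0$.

We also have $f_i[\emptyset]=0$, since each selected pair contributes two points. Now consider a term of (4). If $|S_i|\ne r_i$ for some $i$, then $|S_j|<r_j$ for some $j$, because both sequences of sizes sum to $d$. That term is zero. The remaining terms add up to the parity of the partition instance. Lemma 3.2 computes this value with probability at least $3/4-K2^{-d}\ge2/3$. ∎

**Lemma 6.3.** *The same running time holds for any constant number of families, provided $0\le r_i\le\delta d$ for all $i$.*

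*Proof.* Assign the families one at a time to $K$ groups, always choosing a group whose total set size is currently smallest. The final totals differ by at most $\delta d$. So each total $r$ satisfies $d/(2K)\le r\le(1/K+\delta)d$.

Replace each group by a single family. It consists of the $r$-sets that have an odd number of partitions into one set from each family of the group. This preserves the parity of the instance.

To compute the new family, add the families of the group one at a time, and for each candidate set try all its subsets. By (3) there are at most $N$ candidate sets. Each has at most $2^r\le\binom dr\le N$ subsets, since $r\le d/2$. This takes time $\tilde O(N^2)$, and then Lemma 6.2 applies. ∎

### 6.3 Removing Large Parts

*Proof of Theorem 1.4.* Apply (4) to the worst-case lists $L_1,\dots,L_k$. Split the sum according to the sizes $r_i=|S_i|$, which gives at most $(d+1)^k$ cases. In each case, call $i$ *heavy* if $r_i>\delta d$, and *light* otherwise. There are fewer than $1/\delta$ heavy indices, however large $k$ is.

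For a light $i$, use the family of $r_i$-sets $S$ with $L_i[S]=1$. By (3), it can be computed in time $\tilde O(nN)$.

For a heavy $i$, expand
$$L_i[S]=\sum_{v\in L_i}[S\subseteq\operatorname{supp}(v)],$$
and enumerate the entry $v_i\in L_i$. There are at most $n^{1/\delta}$ joint choices.

Fix a partition of $[d]$ into $\lceil2/\delta\rceil$ blocks $B_j$, each of size at most $\delta d$. For every heavy $i$, also enumerate the sizes $r_{ij}=|S_i\cap B_j|$, which sum to $r_i$. This gives $d^{O(1)}$ choices. Choosing $S_i$ now amounts to choosing, for every $j$, an $r_{ij}$-subset of $B_j\cap\operatorname{supp}(v_i)$. So we replace index $i$ by one family for each block.

We have written the answer as the sum of the parities of $n^{1/\delta}d^{O(1)}$ partition instances. Each has a constant number of families, and all its sets have size at most $\delta d$. By Lemma 6.3 the total time is $\tilde O(n^{1+1/\delta}N^{\bar\gamma})$. This proves the theorem with $A=1+1/\delta$. ∎

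### 6.4 Putting It All Together

*Proof of Theorem 1.5.* **(a)** Hash a $k$-XOR instance by a random linear map to dimension $d=\lceil k\log n\rceil+4$. A new solution appears with probability at most $1/16$. Lemma 2.2 and Theorem 1.4 then decide the instance in time $\tilde O(n^{A+k\bar\gamma/\alpha})$. Since $A$ does not depend on $k$, letting $k$ grow shows that $\bar\gamma\ge\sigma\alpha$. As $\sigma\alpha>3$, we get $\gamma\ge\sigma\alpha$.

**(b)** Call $\lambda\ge0$ *attainable* if there is a constant $B$ such that, for every fixed $k$, worst-case $\oplus k$-XOR can be solved in time $O(n^B2^{\lambda d})$. Let $\lambda^*$ be the infimum of the attainable values. The Walsh–Hadamard transform shows that $\lambda^*\le1$.

Let $B_\varepsilon$ be a constant that works for $\lambda^*+\varepsilon/2$. It depends only on $\varepsilon$. Theorem 1.4 gives $\lambda^*\le\bar\gamma/\alpha$. Taking $k=K$ and $n=N$, and using $2^d\le N^\alpha$, we obtain worst-case time
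$$O\big(N^{B_\varepsilon+\bar\gamma+\varepsilon\alpha/2}\big).$$
This is $O(N^{\gamma+\varepsilon\alpha})$ once $\alpha\ge\alpha_0:=2(B_\varepsilon+3)/\varepsilon$.

**(c)** The XOR entry follows from (a).

For OV, complement the vectors. A solution exists if and only if $[d]$ has a partition in which each $S_i$ lies in the support of some vector of $L_i$. Repeat the construction of Section 6.3, but let a light family contain all $r_i$-sets that lie in such a support. A solution then exists if and only if one of the resulting instances has a partition. Lemmas 2.2 and 6.3 test this in total time $\tilde O(n^A2^{\bar\gamma d/\alpha})$. Taking $d=\lceil Ck\log n\rceil$ and letting $k$ grow gives $\bar\gamma\ge\sigma\alpha/C$.

For SUM and Clique, convert an $(h,w)$-system into a grid with $2^{hb}=O(2^w)$ by Lemma 5.1. Take as ground set all pairs $(p,x)$, where $p$ is a bit position of the grid and $x\in\{0,1\}$.

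- A row word becomes the set of pairs $(p,x)$, where $x$ is its bit at $p$.
- A column word becomes the set of pairs $(p,1-y)$, where $y$ is its bit at $p$.

The chosen sets form a partition exactly when rows and columns agree. If $K$ is odd, add $hb$ new ground elements and a family containing only the set of these elements.

We now have $K$ families with $r_i=hb$ and $d=Khb$. Lemma 6.2 computes the parity of the system in time $\tilde O(2^{w\bar\gamma K/\alpha})$. So Theorem 4.2 applies with exponent $\bar\gamma K/\alpha=\bar\gamma\log(eK)$, which gives the last two entries. ∎

## 7 Discussion and Future Work

The main remaining goal is an $N^{\Omega(K)}$ bound from the weak $k$-XOR or $k$-SUM hypothesis. Section 5 loses only a constant factor in the exponent. In particular, it gives $N^{\Omega(K)}$ for all three problems if $(h,w)$-systems need $2^{\Omega(hw)}$ time. The loss in Theorem 1.3 comes from Section 4. There we pay a factor $\log k$ to name a row, and for SUM a further factor $\sqrt{k\log k}$ in the degree.

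It is also open whether uniform $\oplus K$-XOR is hard when $\alpha>1/H(1/K)$. Lemma 6.2 uses subspaces of codimension at most $N$, defined by vanishing moments, on whose product $T$ is zero. Any such subspaces force $T$ to have slice rank at most $KN$. Lovász and Sauermann [LS19] construct $K$-colored sum-free sets of size $2^{(H(1/K)-o(1))d}$ in $\mathbb F_2^d$, and this size is a lower bound on the slice rank [Tao16]. So such subspaces do not exist beyond our threshold.

Modulo a prime $p$ there are $K$-colored sum-free sets of size $p^{1-o(1)}$ (see [LS19]). The same obstruction therefore applies to uniform $K$-SUM whenever $p\ge N^{1+\varepsilon}$. These facts limit this particular cancellation argument and do not rule out other reductions.

Finally, our uniform instances have many solutions, and the reduction depends on cancellations among them. Whether the decision problems have similar self-reductions remains open.
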